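\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{The Sobolev Jordan--Sch\"onflies Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathscr W}
\newcommand{\E}{\mathsf E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1.} #2.\par\smallskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A solution of the Sobolev Jordan--Sch\"onflies problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ we characterize the Jordan domains $\Y$ with the following property: each homeomorphism $\partial\D\to\partial\Y$ that has a continuous $\W^{1,p}$-extension also extends to a $\W^{1,p}_{\loc}$-homeomorphism of the plane. For $p=2$ these domains are exactly the quasidisks, and the one-sided version of the property is equivalent to quasiconvexity. For $p>2$ the criterion compares the Euclidean and internal $p$-lengths of boundary arcs. For $p<2$ it compares two variations of finite boundary sets. For $1<p<2$ we also determine the domains onto which every boundary homeomorphism extends. Two examples show that the criteria for $p\ne2$ do not reduce to the most obvious simpler ones.
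\end{abstract}
\maketitle

\section{Introduction}

The Jordan--Sch\"onflies theorem extends any embedding of the unit circle to a homeomorphism of the plane, but gives no control on derivatives. Such control is needed in Nonlinear Elasticity and Geometric Function Theory. There one minimizes an energy among homeomorphisms with given boundary values, and must first know that a competitor of finite energy exists.

Let $\D$ be the unit disk, $\Y$ a bounded Jordan domain and $\Gamma=\partial\Y$. For $1<p<\infty$, a boundary homeomorphism $\varphi\colon\partial\D\to\Gamma$ has a continuous $\W^{1,p}$-extension to the disk exactly when it satisfies the \emph{$p$-Douglas condition} \cite{Ga}
\begin{equation}\label{douglas}
\int_{\partial\D}\int_{\partial\D}\frac{|\varphi(s)-\varphi(t)|^p}{|s-t|^p}\,ds\,dt<\infty .
\end{equation}
Koski and Onninen \cite{KO2} posed the following question.

\begin{problem}
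Find all pairs $(\Y,p)$ such that each boundary homeomorphism with a continuous $\W^{1,p}$-extension is the restriction of a homeomorphism of $\C$ in $\W^{1,p}_{\loc}(\C,\C)$.
\end{problem}

We call $\Y$ \emph{$p$-admissible} in this case. We call it \emph{one-sided $p$-admissible} if each such map extends to a homeomorphism $\overline\D\to\overline\Y$ in $\W^{1,p}(\D,\C)$.

For every finite $p$ there are domains that are not admissible \cite{Zh,KO2}. On the positive side, Koski and Onninen \cite{KO2} showed that quasidisks are admissible for all $p$. They also showed that piecewise smooth domains are admissible for $p\neq2$, while an inward power cusp is an obstruction for $p=2$. When $p<2$, every boundary homeomorphism extends to the disk if $\Gamma$ is rectifiable \cite{KO1}, if $\Y$ is a John disk \cite{KKO}, or if the hyperbolic distance to a fixed point belongs to $L^q(\Y)$ for some $q>1$ \cite{BJKXZ}.

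Koski, Onninen and Xu later characterized the individual maps that extend. Let $d_+(a,b)\in[0,\infty]$ be the infimum of the lengths of curves in $\overline\Y$ joining $a$ and $b$.

\begin{theorem}[{\cite[Theorem 1.1]{KOX}}]\label{thm:KOX}
Let $1<p<\infty$. A boundary homeomorphism $\varphi$ has a homeomorphic extension $\overline\D\to\overline\Y$ in $\W^{1,p}(\D,\C)$ if and only if \eqref{douglas} holds with $d_+(\varphi(s),\varphi(t))$ in place of $|\varphi(s)-\varphi(t)|$.
\end{theorem}

They deduced that quasiconvex domains are one-sided admissible, showed that rectifiability of $\Gamma$ is not enough for $p>2$, and asked again for a description of the targets. The endpoint exponents are understood. Kovalev \cite{Ko} proved that every domain is $\infty$-admissible. Koskela, Li, Zhou and Zhu \cite{KLZZ} proved that one-sided $1$-admissibility is equivalent to finiteness of the internal diameter.

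We settle all the remaining exponents, with no assumption on $\Y$. Theorem~\ref{thm:KOX} is our starting point.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Exponent & Necessary and sufficient condition & Reference\\ \hline
$p=1$ & finite internal diameter (one-sided) & \cite{KLZZ}\\
$1<p<2$ & comparison of variations of finite sets & Theorem~\ref{thm:small}\\
$p=2$ & $\Gamma$ is a quasicircle & Theorem~\ref{thm:two}\\
$2<p<\infty$ & comparison of $p$-lengths of arcs & Theorem~\ref{thm:large}\\
$p=\infty$ & none & \cite{Ko}\\ \hline
\end{tabular}
\end{center}
\medskip

Define $d_-$ like $d_+$, using curves in $\C\setminus\Y$, and put
\[\lambda=\max\{d_+,d_-\},\qquad p'=\frac p{p-1}.\]
By the Arzel\`a--Ascoli theorem, $d_\pm$ and $\lambda$ are lower semicontinuous. Throughout, $\rho$ is a lower semicontinuous metric on $\Gamma$, possibly taking the value $\infty$. We omit $\rho$ from the notation when it is the Euclidean metric. An \emph{arc} is a closed, nondegenerate, proper subarc of $\Gamma$.

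\subsection{Targets for $p=2$}
The domain $\Y$ is \emph{quasiconvex} if $d_+(x,y)\le C|x-y|$ on $\overline\Y$.

\begin{theorem}\label{thm:two}
A Jordan domain is $2$-admissible if and only if it is a quasidisk. It is one-sided $2$-admissible if and only if it is quasiconvex.
\end{theorem}

The two sufficiency statements are those of \cite{KO2} and \cite{KOX}. We prove their converses. In particular, quasidisks are the only domains admissible for all $p$.

\subsection{Targets for $p>2$}
A \emph{$\rho$-tree} in an arc $A$ is a finite family $\mathcal T$ of subarcs of $A$, any two of them nested or non-overlapping, such that
\[\diam_\rho J\le\tfrac12\diam_\rho I\qquad\text{whenever }I,J\in\mathcal T,\ J\subsetneq I.\]
The \emph{children} of $I$ are the maximal members of $\mathcal T$ strictly contained in $I$. Starting from the smallest arcs, define
\[
\|I\|^p=(\diam_\rho I)^p+\Big(\sum_{J\text{ child of }I}\|J\|^{p'}\Big)^{p/p'},
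\qquad \|\mathcal T\|^{p'}=\sum_{I\text{ maximal}}\|I\|^{p'} .
\]
The \emph{$p$-length} $L_p(A,\rho)$ is the supremum of $\|\mathcal T\|$ over all $\rho$-trees in $A$. Thus adjacent arcs are summed in $\ell^{p'}$ and nested arcs in $\ell^p$. No parametrization enters the definition, and formally $p=\infty$ gives the usual length.

\begin{theorem}\label{thm:large}
Let $2<p<\infty$. A boundary homeomorphism satisfying \eqref{douglas} exists if and only if $L_p(A)<\infty$ for every arc $A$. In that case $\Y$ is $p$-admissible if and only if there is a constant $C$ such that
\begin{equation}\label{testlarge}
L_p(A,\lambda)\le C\,L_p(A)\qquad\text{for every arc }A .
\end{equation}
The same holds for one-sided admissibility, with $d_+$ in place of $\lambda$.
\end{theorem}

If some arc has infinite $p$-length, then $\Y$ is admissible vacuously. The proof also gives a simple sufficient condition, which contains the piecewise smooth case of \cite{KO2} for $p>2$.

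\begin{corollary}\label{cor:diam}
Suppose that $\lambda(a,b)\le C\diam A$ for every arc $A$ with endpoints $a,b$. Then $\Y$ is $p$-admissible for all $2<p<\infty$. This applies if $\Gamma$ is Ahlfors regular, or is locally the graph of a continuous function.
\end{corollary}

\subsection{Targets for $p<2$}
Cut $\Gamma$ at a fixed point $o$, so that it is ordered like $[0,1)$. For $F\subset\Gamma$ let
\[
V_p(F,\rho)^p=\sup\ N^{p-2}\sum_{i\ne j}\frac{\rho(x_i,x_j)^p}{|i-j|^p},
\]
where the supremum is over all $N$ and all $x_1\le\dots\le x_N$ in $F$, with repetitions allowed. This is a relative of the usual variation
\[\Var_q(\Gamma,\rho)=\sup_{x_0\le\dots\le x_N}\Big(\sum_i\rho(x_{i-1},x_i)^q\Big)^{1/q}.\]

\begin{theorem}\label{thm:small}
Let $1<p<2$. Then $\Y$ is $p$-admissible if and only if there is a constant $C$ such that
\begin{equation}\label{testsmall}
V_p(F,\lambda)\le C\big(1+V_p(F)\big)\qquad\text{for every finite }F\subset\Gamma .
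\end{equation}
The same holds for one-sided admissibility, with $d_+$ in place of $\lambda$.
\end{theorem}

One can also ask when \emph{every} boundary homeomorphism extends. A characterization was known only for $p=1$; see the discussion in \cite{KLZZ}.

\begin{corollary}\label{cor:all}
Let $1<p<2$. Every boundary homeomorphism extends to a $\W^{1,p}_{\loc}$-homeomorphism of $\C$ if and only if $V_p(\Gamma,\lambda)<\infty$. This happens for all $p\in(1,2)$ if and only if $\Var_q(\Gamma,\lambda)<\infty$ for all $q>2$. The same holds for extensions to $\overline\D$, with $d_+$ in place of $\lambda$.
\end{corollary}

\subsection{Two examples}
The next theorem shows that no condition independent of $p$ can replace \eqref{testlarge}, even for rectifiable curves. It also shows that \eqref{testsmall} is strictly weaker than $V_p(\Gamma,\lambda)<\infty$. Part (a) refines the rectifiable counterexample of \cite{KOX}.

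\begin{theorem}\label{thm:ex}
\emph{(a)} For each $p_0\in(2,\infty]$ there is a Jordan domain with rectifiable boundary that is $p$-admissible for $1<p<2$ and for $p_0\le p<\infty$, but is not even one-sided $p$-admissible for $2\le p<p_0$.

\emph{(b)} For each $p\in(1,2)$ there is a $p$-admissible domain onto which some boundary homeomorphism has no homeomorphic extension in $\W^{1,p}(\D,\C)$.
\end{theorem}

Conditions \eqref{testlarge} and \eqref{testsmall} are testing conditions in the spirit of Sawyer \cite{Sa}. Their sufficiency rests on adaptations of two classical arguments, Carleson's embedding theorem and the Calder\'on--Zygmund stopping time. Embeddings of Besov spaces into variation spaces, related to Lemma~\ref{lem:lower} below, appear in \cite{FV,LPT}.

\section{The general reduction}

In this section we restate the problem in terms of two metrics on $\Gamma$ and prove a uniform boundedness principle. We identify $\partial\D$ with $\T=\R/\mathbb Z$. For an interval $I$, or for $I=\T$, write
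\[
\E_\rho(\varphi;I)=\int_I\int_I\frac{\rho(\varphi(s),\varphi(t))^p}{|s-t|^p}\,ds\,dt .
\]
We omit $I$ when it is the whole domain of $\varphi$. The Euclidean energy $\E$ makes sense for any complex-valued function. The constants in $\lesssim$ and $\approx$ may depend on $p$, $\Y$ and $\rho$. The letter $\mathcal M$ denotes the noncentered maximal operator.

We shall study the property
\begin{equation}\tag{$\mathrm P_\rho$}\label{P}
\E(\varphi)<\infty\ \Longrightarrow\ \E_\rho(\varphi)<\infty
\quad\text{for all homeomorphisms }\varphi\colon\T\to\Gamma .
\end{equation}
By Theorem~\ref{thm:KOX}, one-sided admissibility is $(\mathrm P_{d_+})$. By the next lemma, admissibility is $(\mathrm P_\lambda)$. Theorems~\ref{thm:large} and~\ref{thm:small} will be proved as characterizations of \eqref{P} for an arbitrary $\rho$.

\begin{lemma}\label{lem:sides}
A boundary homeomorphism $\varphi$ extends to a $\W^{1,p}_{\loc}$-homeomorphism of $\C$ if and only if $\E_\lambda(\varphi)<\infty$.
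\end{lemma}

\begin{proof}
Assume $0\in\Y$ and $\overline\Y\subset B(0,R)$. Let $\iota(z)=1/\bar z$, and let $\Y'$ be the bounded domain enclosed by $\iota(\Gamma)$. Curves in $\C\setminus\Y$ may be projected into $\overline{B(0,R)}$, and curves in $\overline{\Y'}$ may be rerouted around $B(0,1/R)$. Hence $d_-(a,b)$ is comparable to the internal distance of $\iota(a)$ and $\iota(b)$ in $\overline{\Y'}$.

If $\E_\lambda(\varphi)<\infty$, Theorem~\ref{thm:KOX} extends $\varphi$ to $\overline\D$. It also extends $\iota\circ\varphi$ to a homeomorphism $h'\colon\overline\D\to\overline{\Y'}$. After composing with a diffeomorphism of $\D$ that is the identity near $\partial\D$, we have $h'(0)=0$. Use $\iota\circ h'\circ\iota$ outside $\D$.

Conversely, let $h$ be a global extension. Then $\E_{d_+}(\varphi)<\infty$ by Theorem~\ref{thm:KOX}. The homeomorphism $\iota\circ h\circ\iota\colon\overline\D\to\overline{\Y'}$ is of class $\W^{1,p}$ away from $0$. Choose a circle $|z|=r$ on which its restriction is in $\W^{1,p}$. Internal distance is at most arc length, so Theorem~\ref{thm:KOX} lets us redefine the map inside this circle as a $\W^{1,p}$-homeomorphism. One more application of that theorem gives $\E_{d_-}(\varphi)<\infty$.
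\end{proof}

Stretching the parameter interval by a factor $\ell$ multiplies the energy by $\ell^{2-p}$. For maps on $\T$ and intervals with $|I|\le1$ we have
\begin{equation}\label{cover}
\E_\rho(\varphi;I)\le\E_\rho(\varphi)\le\sum_{j=0}^3\E_\rho\big(\varphi;[\tfrac j4,\tfrac{j+3}4]\big).
\end{equation}
For $p<2$ and every interval $K$,
\begin{equation}\label{jump}
\int_K\int_{\R\setminus K}|s-t|^{-p}\,dt\,ds\lesssim|K|^{2-p}.
\end{equation}
For $p>2$ we use the following standard estimate; compare \cite{LPT}. We include the proof because $\rho$ need not be continuous.

\begin{lemma}\label{lem:osc}
Let $p>2$ and let $\varphi\colon I\to\Gamma$ be continuous. Then
\[\sum_Q|Q|^{2-p}\big(\diam_\rho\varphi(Q)\big)^p\lesssim\E_\rho(\varphi;I),\]
where $Q$ runs over the closed dyadic subintervals of $I$. In the Euclidean case this holds for every continuous $\varphi\colon I\to\C$.
\end{lemma}

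\begin{proof}
Let $b(R)^p$ be the mean of $\rho(\varphi(s),\varphi(t))^p$ over $R\times R$. Given $x\in Q$, take dyadic intervals $Q=R_0\supset R_1\supset\cdots$ shrinking to $x$. By the triangle inequality, the mean of $\rho(\varphi(s),\varphi(t))$ over $R_0\times R_n$ is at most $2\sum_kb(R_k)$. By lower semicontinuity and Fatou's lemma, so is the mean of $\rho(\varphi(s),\varphi(x))$ over $s\in Q$. For fixed $0<\epsilon<p-2$, H\"older's inequality gives
\[\big(\diam_\rho\varphi(Q)\big)^p\lesssim\sum_{R\subset Q}(|Q|/|R|)^\epsilon\, b(R)^p .\]
The sum in the lemma is therefore bounded by a multiple of $\sum_R|R|^{2-p}b(R)^p$. This is $\lesssim\E_\rho(\varphi;I)$, since $\sum_{R\ni s,t}|R|^{-p}\lesssim|s-t|^{-p}$.
\end{proof}

Suppose an interval $I$ is divided into intervals $K_1,\dots,K_k$, and let $g\colon I\to\C$ be continuous if $p>2$. For $p\neq2$ we then have
\begin{equation}\label{glue}
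\E(g;I)\le C_k\sum_i\big(\E(g;K_i)+\kappa_i\big),\qquad
\kappa_i=\begin{cases}|K_i|^{2-p}\sup_{K_i}|g|^p,&p<2,\\0,&p>2.\end{cases}
\end{equation}
For $p<2$ this follows from \eqref{jump}. For $p>2$ it suffices to treat two intervals with a common endpoint $a$. Their interaction is $\lesssim\int|g(t)-g(a)|^p|t-a|^{1-p}dt$, and Lemma~\ref{lem:osc} bounds this by $\E(g;K_1)+\E(g;K_2)$ up to a constant. By \eqref{cover}, the estimate \eqref{glue} also holds on $\T$.

\begin{lemma}\label{lem:baire}
Let $p\ne2$. Assume that \eqref{P} holds and that some boundary homeomorphism satisfies \eqref{douglas}. Then there are a boundary homeomorphism $\varphi_0$ with $\E_\rho(\varphi_0)<\infty$ and constants $\delta,c,N>0$ with the following property. If $J\subset\T$ is a closed interval with $|J|\le\delta$, if $\psi\colon[0,1]\to\varphi_0(J)$ is a homeomorphism, and if $0<\ell\le\delta$, then
\[\ell^{2-p}\E(\psi)\le c\quad\Longrightarrow\quad\ell^{2-p}\E_\rho(\psi)\le N .\]
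If $\E_\rho$ is finite on all boundary homeomorphisms, the condition on $\E(\psi)$ can be dropped.
\end{lemma}

\begin{proof}
The boundary homeomorphisms satisfying \eqref{douglas} form a complete metric space under
\[\|\varphi_1-\varphi_2\|_\infty+\|\varphi_1^{-1}-\varphi_2^{-1}\|_\infty+\E(\varphi_1-\varphi_2)^{1/p}.\]
On this space $\E_\rho$ is finite, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem, $\E_\rho\le N$ on some ball centered at a map $\varphi_0$.

Let $I$ and $J'$ be the intervals concentric with $J$ of lengths $3\delta$ and $\ell$. Define $\varphi=\varphi_0$ outside $I$. On $J'$ let $\varphi$ be $\psi$, rescaled and suitably oriented. Map each component of $I\setminus J'$ affinely onto the corresponding component of $I\setminus J$, and then apply $\varphi_0$. These affine maps have slopes in $[2/3,3/2]$. By \eqref{glue},
\[\E(\varphi-\varphi_0)\lesssim\E(\varphi_0;I)+(\diam\varphi_0(I))^p+\ell^{2-p}\E(\psi).\]
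The two uniform distances are at most $\diam\varphi_0(I)$ and $3\delta$. Thus $\varphi$ lies in the ball if $\delta$ and $c$ are small, uniformly in $J$. Consequently $\ell^{2-p}\E_\rho(\psi)=\E_\rho(\varphi;J')\le N$.

For the last assertion, use all boundary homeomorphisms and omit the third term of the metric.
\end{proof}

\section{Extending with finite Dirichlet energy}

In this section we prove Theorem~\ref{thm:two}. We first note that any $x,y\in\Y$ can be joined \emph{inside} $\Y$ by a curve of length $\lesssim d_+(x,y)$. Indeed, take Jordan domains $\Y_n\supset\overline\Y$ decreasing to $\overline\Y$. By the Gehring--Hayman theorem \cite{GH}, the hyperbolic geodesic of $\Y_n$ from $x$ to $y$ has length at most an absolute constant times $d_+(x,y)$. By Carath\'eodory's kernel theorem, these geodesics converge to the geodesic of $\Y$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
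Assume that $\Y$ is not quasiconvex. We construct a map that satisfies \eqref{douglas} with $p=2$ and has no homeomorphic extension in $\W^{1,2}(\D,\C)$. The idea is to change the conformal structure so that many curves join two points that are much closer in the plane than in $\Y$.

\step1{Finding short crosscuts}
We claim that for each $0<\epsilon<1/10$ there are $x,y\in\Y$ with
\[d_+(x,y)<\epsilon,\qquad|x-y|<\epsilon\, d_+(x,y).\]
Suppose not. Then $d_+(x,z)=\epsilon/2$ implies $|x-z|\ge\epsilon^2/2$. Jordan domains are uniformly locally connected, so there is $r>0$ such that points $x,y\in\Y$ with $|x-y|<r$ can be joined in $\Y\cap B(x,\epsilon^2/2)$. Along such a path the continuous function $d_+(x,\cdot)$ stays below $\epsilon/2$. Thus $d_+(x,y)<\epsilon/2$, and so $d_+(x,y)\le|x-y|/\epsilon$, whenever $|x-y|<r$. A finite covering shows that $d_+$ is bounded on $\Y$. Hence $d_+(x,y)\le C|x-y|$ on $\Y$, and on $\overline\Y$ by lower semicontinuity. This contradiction proves the claim.

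Let $a$ and $b$ be the first and last points of $\Gamma$ on the segment $[x,y]$, and put $\Lambda=d_+(a,b)$. Since $|\Lambda-d_+(x,y)|\le|x-y|$,
\[0<\Lambda\le2\epsilon,\qquad|a-b|\le2\epsilon\Lambda .\]
Join $x$ to $y$ by a polygonal path in $\Y$ of length $\lesssim\Lambda$, add the segments $[a,x]$ and $[y,b]$, and erase loops. This gives a polygonal crosscut from $a$ to $b$ of length $\lesssim\Lambda$. Choose $0<\eta<\epsilon\Lambda$ so that
\begin{equation}\label{lsc}
d_+(a',b')\ge\Lambda/2\qquad\text{for }a'\in\Gamma\cap B(a,2\eta),\ b'\in\Gamma\cap B(b,2\eta).
\end{equation}

Take a disk about $a$ of radius less than $\eta/4$ that meets the crosscut only in a radius. Replace that radius by a segment from its outer endpoint to a point of the disk outside $\overline\Y$. Do the same at $b$, and round off the corners. We obtain a smooth simple curve $\gamma\colon[0,L]\to\C$, parametrized by arc length, with $L\approx\Lambda$ and
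\begin{equation}\label{gamma}
\gamma(0)\in B(a,\eta)\setminus\overline\Y,\qquad\gamma(L)\in B(b,\eta)\setminus\overline\Y,\qquad\gamma([\eta,L-\eta])\subset\Y .
\end{equation}
The lower bound for $L$ comes from \eqref{lsc}, which gives $L\ge\Lambda/2>5\eta$.

\step2{Placing thin tubes}
Apply Step 1 with a sequence $\epsilon_k\le2^{-k}$. After passing to a subsequence, the curves $\gamma_k$ shrink to a point $P\in\Gamma$. Small translations preserve \eqref{gamma}, so we may assume that they omit $P$.

Dropping the index $k$, put $M=\Lambda^{-2}$, $R=[0,M]\times[0,1]$ and
\[\Theta(u,v)=\gamma(Lv)+\frac{\tau u}M\,n(Lv),\qquad(u,v)\in R .\]
Here $n$ is the unit normal for which $\Theta$ preserves orientation. For small $\tau\in(0,\eta)$, the map $\Theta$ is a diffeomorphism onto a tube $T$ that omits $P$, and $|\Theta_v|\le2L$. Moreover, each curve $\Theta(u,\cdot)$ starts and ends outside $\overline\Y$. It lies in $\Y$ for $\eta/L\le v\le1-\eta/L$, in $B(a,2\eta)$ before this range, and in $B(b,2\eta)$ after it. Passing to a further subsequence, we arrange that
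\begin{equation}\label{annuli}
\max_{z\in T_{k+1}}|z-P|\le\tfrac12\min_{z\in T_k}|z-P| .
\end{equation}

\step3{Defining the boundary map}
Give $\widehat\C\setminus\{P\}$ the conformal structure that is standard outside the tubes and makes each $\Theta_k$ conformal. Its dilatation is locally bounded, so the measurable Riemann mapping theorem \cite{AIM} turns it into a simply connected Riemann surface. By \eqref{annuli}, infinitely many disjoint round annuli of ratio $2$ separate $P$ from $\infty$ and carry the standard structure. The surface is therefore parabolic.

Uniformization gives a homeomorphism $\Phi$ of $\widehat\C$ that fixes $\infty$ and is locally quasiconformal off $P$. It is conformal off $\{P\}\cup\bigcup_kT_k$, and each $\Phi\circ\Theta_k$ is conformal inside $R_k$. Let $g\colon\overline\D\to\Phi(\overline\Y)$ be a Riemann map, and set
\[G=\Phi^{-1}\circ g,\qquad\varphi=G|_{\partial\D}.\]

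\step4{Verifying the Douglas condition}
On $R$, let $Z$ equal $\Theta$ for $v\notin(\eta/L,1-\eta/L)$ and be affine in $v$ in between. Then $|Z_u|\le\tau/M$ and $|Z-\Theta|\lesssim\Lambda$. In the middle range $|Z_v|\lesssim|a-b|+\eta\lesssim\epsilon\Lambda$. Put
\[W=\Theta+\min\{1,u,M-u\}\,(Z-\Theta).\]
Then $W=\Theta$ on $\partial R$ and on $\Theta^{-1}(\Gamma)$. We have $|DW|\lesssim\Lambda$ on the two end squares of $R$, and $W=Z$ elsewhere. Hence
\[\int_R|DW|^2\lesssim\Lambda^2+\frac{\tau^2}M+M\Big(\Lambda^2\frac\eta L+\epsilon^2\Lambda^2\Big)\lesssim\epsilon .\]
Let $w=W_k\circ\Theta_k^{-1}$ on $T_k$, and $w(z)=z$ elsewhere. This map is continuous, is locally Lipschitz off $P$, and fixes $\Gamma$ pointwise. Thus $w\circ G$ is a continuous extension of $\varphi$. By conformal invariance, its Dirichlet integral is $\lesssim|\Y|+\sum_k\epsilon_k<\infty$.

\step5{Excluding a homeomorphic extension}
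Suppose that $h\colon\overline\D\to\overline\Y$ is a homeomorphic extension of $\varphi$ in $\W^{1,2}$. Then $h\circ G^{-1}$ is a homeomorphism of $\overline\Y$ that fixes $\Gamma$ pointwise. Consider $H_k=h\circ G^{-1}\circ\Theta_k$ on $O_k=\operatorname{int}R_k\cap\Theta_k^{-1}(\Y)$.

For each $u$, the map $H_k$ sends the maximal vertical segment in $O_k$ through $(u,1/2)$ to a crosscut with endpoints as in \eqref{lsc}. This crosscut has length at least $\Lambda_k/2$. Absolute continuity on almost every line and the Cauchy--Schwarz inequality give
\[\int_{O_k}|DH_k|^2\ge M_k\Lambda_k^2/4=1/4 .\]
The maps $G^{-1}\circ\Theta_k$ are conformal and have disjoint images, so $\int_\D|Dh|^2=\infty$, a contradiction. Together with Theorem~\ref{thm:KOX}, this proves the one-sided statement.

\step6{The two-sided statement}
If $\Y$ is $2$-admissible, then both $\Y$ and the domain $\Y'$ from Lemma~\ref{lem:sides} are one-sided $2$-admissible. Both are therefore quasiconvex. So there is a constant $C$ such that any distinct $a,b\in\Gamma$ are joined by a curve in $\overline\Y$ and by a curve in $\C\setminus\Y$, both contained in $B=\overline{B(a,C|a-b|)}$.

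If both components of $\Gamma\setminus\{a,b\}$ left $B$, we could join them by a simple path outside $B$. That path would contain a crosscut, of $\Y$ or of its exterior, separating $a$ from $b$. The crosscut would have to meet one of the two curves, which is impossible. Thus one component lies in $B$, and $\Gamma$ is a quasicircle by Ahlfors' criterion \cite{Ah}. The converse is proved in \cite{KO2}.
\end{proof}

\section{Extending when $p>2$}

In this section we prove Theorem~\ref{thm:large} and Corollary~\ref{cor:diam}. When $\varphi$ parametrizes an arc and $I$ is a subarc, we write $I'=\varphi^{-1}(I)$. The first two lemmas show that $L_p(A,\rho)^p$ is comparable to the least energy of a parametrization of $A$ by $[0,1]$.

\begin{lemma}\label{lem:lower}
Let $\varphi\colon I_0\to A$ be a homeomorphism of an interval onto an arc, with $\E_\rho(\varphi)<\infty$. Then there is a function $g\ge0$ such that $\int_{I_0}g^{p-1}\lesssim\E_\rho(\varphi)$ and
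\[L_p(I,\rho)^{p'}\le\int_{I'}g\qquad\text{for every arc }I\subset A .\]
In particular, $L_p(A,\rho)^p\lesssim|I_0|^{p-2}\E_\rho(\varphi)$. Moreover,
\begin{equation}\label{diamE}
\iint_{s<t}\frac{\big(\diam_\rho\varphi([s,t])\big)^p}{|s-t|^p}\,ds\,dt\lesssim\E_\rho(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
For a dyadic interval $Q\subset I_0$, let $Q^*$ be the union of $Q$ and its neighbors of the same generation. Put
\[U(x)=\sum_{Q\ni x}|Q|^{1-p}\big(\diam_\rho\varphi(Q^*)\big)^p .\]
Lemma~\ref{lem:osc} gives $\int U\lesssim\E_\rho(\varphi)$. This implies \eqref{diamE}, because $[s,t]\subset Q^*$ when $s\in Q$ and $t-s\le|Q|$.

Let $\mathcal T$ be a $\rho$-tree in $A$. For $I\in\mathcal T$ put
\[U_I=\sum_{K\in\mathcal T,\ K\subset I}(\diam_\rho K)^p\,|K'|^{1-p}\chi_{K'} .\]
For almost every $x$, the arcs $K$ with $x\in K'$ form a chain with geometrically decreasing diameters. Those with $|Q|/2<|K'|\le|Q|$, where $Q\ni x$, lie in $\varphi(Q^*)$. Hence $U_I\lesssim U$ almost everywhere.

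Let $r=1/(p-1)<1$, so that $p'=pr$. We show by induction, starting from the smallest arcs, that $\|I\|^p\le\|U_I\|_{L^r(I')}$. The induction hypothesis and the reverse Minkowski inequality give
\[
\|I\|^p\le\big\|(\diam_\rho I)^p|I'|^{1-p}\big\|_{L^r(I')}+\Big\|\sum_{J\text{ child of }I}U_J\Big\|_{L^r(I')}\le\|U_I\|_{L^r(I')} .
\]
Thus $\|I\|^{p'}\lesssim\int_{I'}U^r$. Summing over the maximal arcs of a tree, we see that $g=CU^r$ works. The bound for $L_p(A,\rho)$ follows by H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that $L_p(A,\rho)<\infty$, and write $m(I)=L_p(I,\rho)^{p'}$. There are a family $\mathcal G$ of subarcs of $A$, any two nested or non-overlapping, and numbers $c(I)\ge0$, such that
\begin{equation}\label{carleson}
\sum_{K\in\mathcal G,\ K\subset I}c(K)\le m(I)\qquad(I\in\mathcal G),
\end{equation}
and such that every homeomorphism $\varphi$ of an interval onto $A$ satisfies
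\begin{equation}\label{upper}
\E_\rho(\varphi)\lesssim\sum_{I\in\mathcal G}c(I)\Big(\frac{m(I)}{|I'|}\Big)^{p-2}.
\end{equation}
Furthermore, some homeomorphism $\psi\colon[0,1]\to A$ has $\E_\rho(\psi)\lesssim L_p(A,\rho)^p$.
\end{lemma}

\begin{proof}
\step1{Small arcs have small $p$-length}
Let $I_n$ be arcs that are neighborhoods of a point $P$ in $A$ and shrink to $P$. The function $m$ is superadditive and $m(A)<\infty$. Hence the norms of trees in $I_n$ whose arcs omit $P$ tend to zero uniformly. Otherwise we could select infinitely many mutually disjoint trees with norms bounded below.

Applying this to single arcs and using lower semicontinuity, we get $\diam_\rho I_n\to0$. In particular, $\rho$ is continuous on $A\times A$.

In an arbitrary tree in $I_n$, the arcs containing $P$ form at most three chains, so their diameters sum to at most $6\diam_\rho I_n$. By Minkowski's inequality, deleting an arc lowers the norm of a tree by at most the diameter of that arc. Therefore $m(I_n)\to0$.

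\step2{Constructing $\mathcal G$}
Given an arc $I$ of $\rho$-diameter $D$, cut off consecutive arcs of diameter $D/4$. If a remainder of smaller diameter is left, attach it to the last of them. This divides $I$ into finitely many children, at least two, with diameters in $[D/4,D/2]$. Let $\mathcal G$ consist of $A$ and all its descendants, and put
\[c(I)=m(I)-\sum_{J\text{ child of }I}m(J).\]
These numbers are nonnegative, and \eqref{carleson} follows by telescoping. Trees in the children of $I$, together with $I$ itself, form a tree. Hence
\begin{equation}\label{increment}
(\diam_\rho I)^p\le m(I)^{p-1}-\big(m(I)-c(I)\big)^{p-1}\le(p-1)\,m(I)^{p-2}c(I).
\end{equation}

Let $s<t$ and $r=\rho(\varphi(s),\varphi(t))$. The maximal members of $\mathcal G$ of diameter at most $r/3$ partition $A$, and each has diameter greater than $r/12$. Two adjacent ones cannot cover $\varphi([s,t])$, so this arc contains one of them. Thus
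\[\rho(\varphi(s),\varphi(t))^p\lesssim\sum_{I\in\mathcal G,\ I'\subset[s,t]}(\diam_\rho I)^p .\]
The integral of $|s-t|^{-p}$ over the pairs with $I'\subset[s,t]$ is $\lesssim|I'|^{2-p}$. Now \eqref{increment} gives \eqref{upper}.

\step3{Constructing $\psi$}
Put $\mu(A)=m(A)$. If $I\in\mathcal G$ has children $J_1,\dots,J_n$, put
\[\mu(J_i)=m(J_i)+\frac1n\Big(\mu(I)-\sum_lm(J_l)\Big).\]
Then $\mu$ is additive, $\mu\ge m>0$, and $\mu(J_i)\le m(J_i)+\mu(I)/2$. Every descending chain in $\mathcal G$ shrinks to a point. By Step 1, $m$ tends to zero along the chain, and hence so does $\mu$.

There is therefore a homeomorphism $\varphi\colon[0,m(A)]\to A$ with $|I'|=\mu(I)$ for all $I\in\mathcal G$. By \eqref{upper} and \eqref{carleson}, $\E_\rho(\varphi)\lesssim m(A)$. Rescaling to $[0,1]$ gives energy $\lesssim m(A)^{p-1}=L_p(A,\rho)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
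If some $\varphi$ satisfies \eqref{douglas}, then all arcs have finite $p$-length by Lemma~\ref{lem:lower}. For the converse, split $\Gamma$ into two arcs and use Lemma~\ref{lem:upper} and \eqref{glue}. Assume from now on that such a map exists. We show that \eqref{P} is equivalent to the inequality $L_p(A,\rho)\lesssim L_p(A)$ for all arcs.

\step1{Sufficiency}
By \eqref{cover}, it is enough to consider a homeomorphism $\varphi$ of an interval onto an arc $A$, with $\E(\varphi)<\infty$. Let $g$ be given by Lemma~\ref{lem:lower} for the \emph{Euclidean} metric, and apply Lemma~\ref{lem:upper} to $\rho$. The hypothesis gives $m(I)\lesssim\int_{I'}g$.

Let $g_I$ be the mean of $g$ over $I'$, and let $\tau>0$. The maximal $I\in\mathcal G$ with $g_I>\tau$ do not overlap, and their preimages lie in $\{\mathcal Mg>\tau\}$. By \eqref{carleson},
\[\sum_{I\in\mathcal G,\ g_I>\tau}c(I)\lesssim\int_{\{\mathcal Mg>\tau\}}g .\]
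Integrate against $\tau^{p-3}d\tau$. Since $\mathcal M$ is bounded on $L^{p-1}$, \eqref{upper} yields
\[\E_\rho(\varphi)\lesssim\sum_Ic(I)\,g_I^{p-2}\lesssim\int g\,(\mathcal Mg)^{p-2}\lesssim\int g^{p-1}\lesssim\E(\varphi).\]

\step2{Necessity}
Take $\varphi_0,\delta,c,N$ from Lemma~\ref{lem:baire}. Given an arc $A$, choose a parametrization $\psi$ by $[0,1]$ with $\E(\psi)\lesssim L_p(A)^p$, and put $\ell=(\E(\psi)/c)^{1/(p-2)}$.

Since $\diam A\le L_p(A)$, there is $c_0>0$ such that $L_p(A)<c_0$ implies both $\ell\le\delta$ and $|\varphi_0^{-1}(A)|\le\delta$. For such arcs, Lemmas~\ref{lem:lower} and~\ref{lem:baire} give
\[L_p(A,\rho)^p\lesssim\E_\rho(\psi)\le N\ell^{p-2}=\frac Nc\,\E(\psi)\lesssim L_p(A)^p .\]
For the remaining arcs, $L_p(A,\rho)^p\lesssim\E_\rho(\varphi_0)\lesssim c_0^p\le L_p(A)^p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
The first assertion follows from \eqref{cover} and the Euclidean case of \eqref{diamE}. On an Ahlfors regular curve, $\lambda(a,b)\le\operatorname{length}A\lesssim\diam A$. The endpoints of a small arc of a graph can be joined on either side by two vertical segments and one horizontal segment, each of length at most $\diam A$. Larger arcs are covered by boundedly many small ones.
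\end{proof}

\section{Extending when $p<2$}

In this section we prove Theorem~\ref{thm:small} and Corollary~\ref{cor:all}. We first observe that
\begin{equation}\label{Vsup}
V_p(F,\rho)^p\approx\sup_\theta\E_\rho(\theta),
\end{equation}
where $\theta\colon[0,1]\to\Gamma$ is nondecreasing and takes values in $F$ almost everywhere. Indeed, let $\theta=x_i$ on $[\frac{i-1}N,\frac iN)$. As $p<2$, the energy of $\theta$ is comparable to the expression defining $V_p^p$. A general $\theta$ is an almost everywhere limit of such step functions with values in $F$, and Fatou's lemma applies. In particular, $V_p(\{a,b\},\rho)\approx\rho(a,b)$.

We may assume that each boundary homeomorphism under consideration is increasing on $[0,1)$, with $\varphi(0)=o$. By \eqref{cover} and \eqref{jump},
\begin{equation}\label{cut}
\E_\rho(\varphi)\lesssim\E_\rho(\varphi;[0,1])+(\diam_\rho\Gamma)^p .
\end{equation}

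\begin{lemma}\label{lem:restricted}
For measurable sets $G\subset F\subset[0,1)$ with $|G|>0$,
\[\int_G\int_F\frac{\rho(\varphi(x),\varphi(y))^p}{|x-y|^p}\,dy\,dx\lesssim|G|^{2-p}\,V_p(\varphi(F),\rho)^p .\]
\end{lemma}

\begin{proof}
Let $d\sigma=w\,dx$, where $w=(\mathcal M\chi_G)^p\chi_F$. The total mass $\|\sigma\|$ is $\lesssim|G|$, and $w=1$ almost everywhere on $G$. For every interval $J$,
\[\sigma(J)\lesssim|J|\inf_J\mathcal M\chi_G .\]
To see this, split $G$ into $G\cap3J$ and $G\setminus3J$. The first part contributes $\lesssim|G\cap3J|$ by the maximal theorem. The maximal function of the second part is at most $1$, and on $J$ it is $\lesssim\inf_J\mathcal M\chi_G$.

It follows that $|x-y|^{-p}\lesssim w(x)w(y)\,\sigma([x,y])^{-p}$ for almost all $(x,y)\in G\times F$, where $[x,y]$ is the interval between the two points. Let $\vartheta$ be the nondecreasing map that pushes Lebesgue measure on $[0,1]$ to $\sigma/\|\sigma\|$. The integral in the lemma is then $\lesssim\|\sigma\|^{2-p}\E_\rho(\varphi\circ\vartheta)$, and \eqref{Vsup} applies.
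\end{proof}

Below, dyadic intervals are half-open.

\begin{lemma}\label{lem:block}
Let $\mathcal Q$ be a family of dyadic intervals in $[0,1)$ whose union has measure at most $m$. Let $g=\sum_{Q\in\mathcal Q}c_Q\chi_Q$ and $a_Q=|c_Q|^p|Q|^{1-p}$. If $\sum_{Q\in\mathcal Q}a_Q\chi_Q\le H$ everywhere, then
\[\E(g\circ\vartheta)\lesssim Hm^{p-1}\]
for every nondecreasing $\vartheta\colon[0,1]\to[0,1)$.
\end{lemma}

\begin{proof}
We may assume $m>0$. The series converges absolutely, since $|c_Q|\le H^{1/p}|Q|^{1/p'}$. Fix $0<\epsilon<\min\{p-1,2-p\}$. With $h=|s-t|$, we have
\[|g(\vartheta(s))-g(\vartheta(t))|\le S(s,h)+S(t,h)+T(s,t),\]
where
\[
S(s,h)=\sum_{Q\ni\vartheta(s),\ |Q|\le mh}|c_Q|,\qquad
T(s,t)=\sum_{|Q|>mh}|c_Q|\,\big|\chi_Q(\vartheta(s))-\chi_Q(\vartheta(t))\big| .
\]
Each of these sums has at most two nonzero terms from each generation.

Apply H\"older's inequality to $S$ with the weights $(mh/|Q|)^\epsilon$. This gives
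\begin{align*}
\int_0^1\frac{S(s,h)^p}{h^p}\,dh&\lesssim\sum_{Q\ni\vartheta(s)}|c_Q|^p\int_{|Q|/m}^\infty\Big(\frac{mh}{|Q|}\Big)^\epsilon\frac{dh}{h^p}\\
&\approx m^{p-1}\sum_{Q\ni\vartheta(s)}a_Q\le Hm^{p-1}.
\end{align*}
For $T$ use the weights $(|Q|/(mh))^\epsilon$. The set $\vartheta^{-1}(Q)$ is an interval, so the set of $s$ with $\chi_Q(\vartheta(s))\ne\chi_Q(\vartheta(s+h))$ has measure at most $2h$. Thus
\begin{align*}
\iint\frac{T(s,t)^p}{|s-t|^p}\,ds\,dt&\lesssim\sum_Q|c_Q|^p\int_0^{|Q|/m}\Big(\frac{|Q|}{mh}\Big)^\epsilon h^{1-p}\,dh\\
&\approx m^{p-2}\sum_Qa_Q|Q|\le Hm^{p-1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We show that \eqref{P} is equivalent to the inequality $V_p(F,\rho)\lesssim1+V_p(F)$ for all finite $F$.

\step1{Decomposing the boundary map}
Assume this inequality. It passes to arbitrary sets $F$, and its two-point case shows that $\rho$ is bounded. Let $\E(\varphi)<\infty$.

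For a dyadic interval $Q\subsetneq[0,1)$, let $c_Q$ be the mean of $\varphi$ over $Q$ minus its mean over the parent of $Q$. By continuity, $\varphi$ equals its mean plus $\sum_Qc_Q\chi_Q$ at every point of $[0,1)$. Put
\[a_Q=|c_Q|^p|Q|^{1-p},\qquad U=\sum_Qa_Q\chi_Q,\qquad U_Q=\sum_{R\supseteq Q}a_R .\]
Jensen's inequality gives
\[\int_0^1U\lesssim\sum_R|R|^{-p}\int_R\int_R|\varphi(s)-\varphi(t)|^p\,ds\,dt\lesssim\E(\varphi),\]
where $R$ runs over all dyadic intervals. Let $m_0=1$, and let $m_j=|\{U>2^{j-1}\}|$ for $j\ge1$. The numbers $b_j=2^jm_j$ then satisfy $\sum_jb_j\lesssim1+\E(\varphi)$.

Let $\mathcal Q_0=\{Q:U_Q\le1\}$ and $\mathcal Q_j=\{Q:2^{j-1}<U_Q\le2^j\}$ for $j\ge1$. The function $g_j=\sum_{Q\in\mathcal Q_j}c_Q\chi_Q$ satisfies the hypotheses of Lemma~\ref{lem:block} with $H=2^j$ and $m=m_j$. On the set $F_i=\{U\le2^i\}$, the map $\varphi$ differs from $g_0+\dots+g_i$ by a constant. Since $\E^{1/p}$ is a seminorm, \eqref{Vsup} yields
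\begin{equation}\label{VFi}
1+V_p(\varphi(F_i))\lesssim\sum_{j\le i}\big(2^jm_j^{p-1}\big)^{1/p}.
\end{equation}

\step2{Sufficiency}
Let $G_0=F_0$ and $G_i=F_i\setminus F_{i-1}$. These sets cover almost all of $[0,1)$, and $|G_i|\le m_i$. By symmetry, $\E_\rho(\varphi;[0,1])$ is at most twice the sum of the integrals over $G_i\times F_i$. Put $\kappa=(2-p)/p>0$. Lemma~\ref{lem:restricted}, the hypothesis and \eqref{VFi} give
\begin{align*}
\E_\rho(\varphi;[0,1])&\lesssim\sum_im_i^{2-p}\Big(\sum_{j\le i}(2^jm_j^{p-1})^{1/p}\Big)^p\\
&=\sum_ib_i^{2-p}\Big(\sum_{j\le i}2^{-\kappa(i-j)}b_j^{1/p'}\Big)^p\\
&\lesssim\sum_i\sum_{j\le i}2^{-\kappa(i-j)}b_i^{2-p}b_j^{p-1}\lesssim\sum_ib_i<\infty .
\end{align*}
In the last line we used H\"older's inequality and $b_i^{2-p}b_j^{p-1}\le b_i+b_j$. Now \eqref{cut} gives \eqref{P}.

\step3{Necessity on small arcs}
Assume \eqref{P}. Let $f$ be the boundary map of a Riemann map onto $\Y$. It satisfies \eqref{douglas} with exponent $2$. Restrict $f$ to an interval $K$ and rescale $K$ to $[0,1]$. By H\"older's inequality, the $p$-energy of the resulting map is at most
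\begin{equation}\label{conf}
\Big(\int_K\int_K\frac{|f(s)-f(t)|^2}{|s-t|^2}\,ds\,dt\Big)^{p/2}.
\end{equation}
This quantity is bounded, and it tends to zero with $|K|$. Also $\E(f)<\infty$, so Lemma~\ref{lem:baire} applies.

Divide $\Gamma$ into finitely many arcs $A=\varphi_0(J)$ with $|J|\le\delta$, using $o$ as a division point. Taking $\ell=\min\{\delta,(c/\E(\psi))^{1/(2-p)}\}$ in that lemma, we get
\begin{equation}\label{local}
\E_\rho(\psi)\lesssim1+\E(\psi)
\end{equation}
for every homeomorphism $\psi\colon[0,1]\to A$.

We claim that \eqref{local} also holds for a monotone step function $\theta\colon[0,1]\to A$. Suppose that $\theta$ takes the distinct values $y_1,\dots,y_k$ on consecutive intervals $K_1,\dots,K_k$. Choose disjoint small arcs $B_i$ near $y_i$ in the interior of $A$. Remove a short interval from the left end of each $K_i$, and one more from the right end of $K_k$. Map these $k+1$ intervals onto the arcs complementary to the $B_i$ in $A$, and map the rest of $K_i$ onto $B_i$. On each piece use a rescaled restriction of $f$. This defines a homeomorphism $\psi$.

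Now let the removed intervals shrink, and let $B_i$ shrink to $y_i$. Then $\psi\to\theta$ almost everywhere. By \eqref{glue} and \eqref{conf}, $\E(\psi-\theta)\to0$. Fatou's lemma proves the claim.

\step4{Necessity}
Two-valued step functions show that $\rho$ is bounded on each of the arcs $A$, and hence on $\Gamma$. Let $\theta$ be a nondecreasing step function with values in a finite set $F$. Split $[0,1]$ into boundedly many intervals, on each of which $\theta$ takes values in a single arc $A$. Apply the rescaled form of \eqref{local} on each interval, and bound the interactions by \eqref{jump}. We obtain
\[\E_\rho(\theta)\lesssim1+\E(\theta)\lesssim1+V_p(F)^p .\]
Taking the supremum over $\theta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $\rho=\lambda$ or $\rho=d_+$. If $V_p(\Gamma,\rho)<\infty$, then $\E_\rho(\varphi)<\infty$ for every $\varphi$, by \eqref{Vsup} and \eqref{cut}. For the converse, repeat Steps 3 and 4 using the last assertion of Lemma~\ref{lem:baire}. They now give $\E_\rho(\theta)\lesssim1$ for all nondecreasing step functions.

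The second statement follows from
\begin{equation}\label{var}
\Var_{p'}(\Gamma,\rho)\lesssim V_p(\Gamma,\rho)\lesssim\Var_q(\Gamma,\rho),\qquad p\le q<p'.
\end{equation}
For the left inequality we may assume that $\rho$ is finite. Given $x_0<\dots<x_N$, put $\rho_i=\rho(x_{i-1},x_i)$ and $t_i=\rho_i^{p'}/(2\sum_j\rho_j^{p'})$. For $i=1,\dots,N$ in turn, let $\theta$ take the values $x_{i-1}$ and $x_i$ on adjacent intervals of length $t_i$. Then
\[\E_\rho(\theta)\gtrsim\sum_it_i^{2-p}\rho_i^p\approx\Big(\sum_i\rho_i^{p'}\Big)^{p-1}.\]
For the right inequality, every nondecreasing $\theta$ satisfies
\[\int_0^{1-h}\rho(\theta(s),\theta(s+h))^q\,ds\le h\Var_q(\Gamma,\rho)^q .\]
By H\"older's inequality, $\E_\rho(\theta)\lesssim\Var_q(\Gamma,\rho)^p\int_0^1h^{p/q-p}dh$. The last integral converges because $q<p'$.
\end{proof}

\section{The examples}

In this section we prove Theorem~\ref{thm:ex}.

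\begin{proof}[Proof of Theorem~\ref{thm:ex}\,(a)]
Let $\beta=p_0'\in[1,2)$ and fix $\alpha\in(\beta,2)$. Define
\[f(x)=x^\alpha\sin\frac1x,\qquad w(x)=\frac{x^\alpha}{10}\big(2+\sin x^{-\beta}\big),\]
\[\Y=\{(x,y):0<x<1,\ |y-f(x)|<w(x)\}.\]
Since $|f'|+|w'|\lesssim x^{\alpha-1-\beta}$, the boundary is rectifiable. Thus all arcs have finite $p$-length for $p>2$. By Corollary~\ref{cor:all}, $\Y$ is $p$-admissible for $p<2$.

\step1{The range $2\le p<p_0$}
Let $A_t$ be the part of the upper graph over $[t,2t]$, with $t$ small. A curve in $\overline\Y$ joining its endpoints satisfies $\pm y\ge0.7x^\alpha$ wherever $\sin(1/x)=\pm1$. Its length is therefore $\gtrsim t^{\alpha-1}$. As $\diam A_t\lesssim t$, the domain is not quasiconvex, which settles $p=2$.

Let $2<p<p_0$, so that $p'>\beta$. Parametrize $A_t$ by $x=t(1+s)$, $s\in[0,1]$. Over a parameter distance $h$, the increment of this map is $\lesssim th+t^\alpha\min\{1,ht^{-\beta}\}$. Lemma~\ref{lem:lower} gives
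\[L_p(A_t)\lesssim t+t^{\alpha-\beta/p'}=o(t^{\alpha-1}),\qquad\text{while}\quad L_p(A_t,d_+)\gtrsim t^{\alpha-1}.\]
By Theorem~\ref{thm:large}, $\Y$ is not one-sided $p$-admissible.

\step2{The range $p_0\le p<\infty$}
Now $\beta\ge p'>1$. Let $\nu$ be arc length on $\Gamma$ weighted by $x^{\beta-1}$. We claim that every arc $A$ with endpoints $z,z'$ satisfies
\begin{equation}\label{nu}
\lambda(z,z')\lesssim\diam A+\nu(A),\qquad\nu(A)\lesssim L_p(A).
\end{equation}
Both estimates are clear when $\operatorname{length}A\lesssim\diam A$. After cutting $A$ at the corners, we may therefore assume that it lies on one graph, say the upper one, over an interval $[r,t]$ with $t$ small.

In the variable $\xi=x^{-\beta}$, the function $x^{1+\beta-\alpha}(f+w)'(x)$ is $C^1$-close to $-\frac\beta{10}\cos\xi$ for large $\xi$. So near $x$ the graph consists of monotone pieces of width $\approx x^{1+\beta}$ and height $\approx x^\alpha$. If $A$ meets at most three pieces, then $\operatorname{length}A\lesssim\diam A$.

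Otherwise, let $n\ge1$ be the number of whole pieces of $A$ over $[t/2,t]$. Then $n\lesssim t^{-\beta}$ and $t-r\approx nt^{1+\beta}$, and
\[\nu(A)\approx nt^{\alpha+\beta-1}\approx\int_r^tx^{\alpha-2}dx,\qquad L_p(A)\gtrsim n^{1/p'}t^\alpha .\]
Hence $\nu(A)/L_p(A)\lesssim t^{\beta/p'-1}\le1$. Passing above the graph gives $d_-(z,z')\lesssim\diam A$. Inside $\overline\Y$, follow the curve $y=f(x)+\min_{[r,t]}w$ and add two vertical segments. Since $|f'|\lesssim x^{\alpha-2}$, the total length is $\lesssim\diam A+\nu(A)$. This proves \eqref{nu}.

Let $\rho(z,z')$ be the smaller $\nu$-measure of the two arcs joining $z$ and $z'$. Parametrizing $A$ proportionally to $\nu$ in Lemma~\ref{lem:lower}, we get $L_p(A,\rho)\lesssim\nu(A)\lesssim L_p(A)$. So \eqref{P} holds, by the proof of Theorem~\ref{thm:large}. Arcs with $\nu(A)\ge\nu(\Gamma)/2$ have diameters bounded below, so \eqref{nu} gives $\lambda(z,z')\lesssim\diam A+\rho(z,z')$. Together with \eqref{diamE}, this yields $(\mathrm P_\lambda)$.
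\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\,(b)]
Choose an odd integer $j$ with $4^{p'-1}<j<4^{p'}$, and put $b=4j$. Let $f_1\colon[0,1]\to[0,1]$ be the sawtooth with slopes $\pm j$ that starts at $0$ and traverses $[0,1]$ exactly $j$ times. Let $f$ be the continuous self-affine function determined by
\[f\Big(\frac{i+x}b\Big)=f_1\Big(\frac ib\Big)+\Big[f_1\Big(\frac{i+1}b\Big)-f_1\Big(\frac ib\Big)\Big]f(x),\qquad0\le i<b,\ 0\le x\le1 .\]
It maps each $b$-adic interval $Q$ of generation $n$ onto a $4$-adic interval of generation $n$. Each $4$-adic subinterval of $f(Q)$ of generation $n+k$ is the image of exactly $j^k$ subintervals of $Q$ of that generation. Set
\[\Y=\{(x,y):0<x<1,\ -1<y<f(x)\}.\]
Since $b^n4^{-np'}\to\infty$, we have $\Var_{p'}(\Gamma,d_+)=\infty$. By \eqref{var} and Corollary~\ref{cor:all}, some boundary homeomorphism has no homeomorphic extension in $\W^{1,p}(\D,\C)$.

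Now let $\E(\varphi)<\infty$. The metric $\lambda$ is bounded, and it is comparable to the Euclidean metric on the polygonal part of $\Gamma$. By \eqref{jump}, we need only bound $\E_\lambda(\varphi;I)$, where $I$ is the preimage of the graph. Let $\mu(Q)$ be the length of the parameter interval corresponding to the graph over $Q$. For $Q$ of generation $n$ put $e(Q)=4^{-np}\mu(Q)^{2-p}$, and let $T_n$ be the sum of $e(Q)$ over generation $n$. The graph over $Q$ has $\lambda$-diameter $\lesssim4^{-n}$, so \eqref{jump} gives
\[\E_\lambda(\varphi;I)\lesssim\sum_nT_n .\]

Fix a large $k$ and then a small $\epsilon$. Call $Q$ \emph{flat} if for some $y_0$,
\[\mu\{x\in Q:|f(x)-y_0|>4^{-n-k}\}\le\epsilon\,\mu(Q).\]
For a flat $Q$, all but a fraction $\epsilon$ of its mass lies in at most $4j^k$ descendants $Q'$ of generation $n+k$. Summing over all descendants of that generation, H\"older's inequality gives
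\[\sum_{Q'}e(Q')\le4^{-kp}\Big((4j^k)^{p-1}+b^{k(p-1)}\epsilon^{2-p}\Big)e(Q)\le\tfrac12e(Q),\]
because $j^{p-1}<4^p$. For every $Q$, the left side is $\lesssim e(Q)$.

If $Q$ is not flat, take $y_0=f(x)$ for each $x\in Q$. Then $e(Q)$ is bounded by a constant times the Douglas integral over those pairs of parameters above $Q$ whose heights differ by more than $4^{-n-k}$. These heights differ by at most $4^{-n}$, so each pair is counted in at most $k$ generations. Therefore
\[T_{n+k}\le\tfrac12T_n+\delta_n,\qquad\sum_n\delta_n\lesssim\E(\varphi).\]
It follows that $\sum_nT_n<\infty$, and $\Y$ is $p$-admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. 109 (1963), 291--301.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

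\bibitem{BJKXZ} O. Bouchala, J. J\"a\"askel\"ainen, P. Koskela, H. Xu and X. Zhou, \emph{Homeomorphic Sobolev extensions of parametrizations of Jordan curves}, arXiv:2408.00506.

\bibitem{FV} P. Friz and N. Victoir, \emph{A variation embedding theorem and applications}, arXiv:math/0511520.

\bibitem{Ga} E. Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova 27 (1957), 284--305.

\bibitem{GH} F. W. Gehring and W. K. Hayman, \emph{An inequality in the theory of conformal mapping}, J. Math. Pures Appl. 41 (1962), 353--361.

\bibitem{KKO} P. Koskela, A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions onto John domains}, arXiv:2004.09669.

\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic Sobolev extensions to Jordan domains and the inner distance}, arXiv:2611.24317.

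\bibitem{KO1} A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions}, arXiv:1812.02085.

\bibitem{KO2} A. Koski and J. Onninen, \emph{The Sobolev Jordan--Sch\"onflies problem}, arXiv:2008.09947.

\bibitem{KOX} A. Koski, J. Onninen and H. Xu, \emph{Characterizing Sobolev homeomorphic extensions via internal distances}, arXiv:2503.21132.

\bibitem{Ko} L. V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in the plane}, Bull. Lond. Math. Soc. 51 (2019), 622--632.

\bibitem{LPT} C. Liu, D. J. Pr\"omel and J. Teichmann, \emph{Characterization of non-linear Besov spaces}, arXiv:1806.04651.

\bibitem{Sa} E. T. Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. 75 (1982), 1--11.

\bibitem{Zh} Y. R.-Y. Zhang, \emph{Schoenflies solutions with conformal boundary values may fail to be Sobolev}, Ann. Acad. Sci. Fenn. Math. 44 (2019), 791--796.

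\end{thebibliography}
\end{document}
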